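# Two-eigenvalue unit gain graphs of small degree or multiplicity: a short proof without computers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wissing and van Dam classified the complex unit gain graphs with two eigenvalues that have degree at most 4 or an eigenvalue of multiplicity at most 3. Their proof imports two difficult classifications, one obtained by a long search and the other by Gröbner basis computations. We give a short, self-contained proof of both halves of their result. It includes a classification by hand of the equiangular tight frames with at least six vectors in $\mathbb C^3$, and in particular of all SIC-POVMs in dimension three.

## 1. The theorem

Let $\mathbb T$ be the unit circle, $\omega=e^{2\pi i/3}$ and $\mu_3=\{1,\omega,\omega^2\}$. A *gain graph* is an $n\times n$ Hermitian matrix $A$ with zero diagonal and entries in $\mathbb T\cup\{0\}$. Its nonzero entries define a graph, which we always assume connected. The *gain* of a cycle is the product of the entries along it. Two gain graphs are *equivalent* (switching isomorphic), written $\sim$, if they differ by relabelling, complex conjugation and *switching*, that is, conjugation by a diagonal unitary matrix.

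If $A$ has exactly two eigenvalues, then
$$A^2=aA+kI$$
with $a$ real, and the graph is $k$-regular. Let $m$ be the multiplicity of the positive eigenvalue. As in [WvD], we replace $A$ by $-A$ if necessary so that $a\ge0$. Since $\operatorname{tr}A=0$, we then have $m\le n/2$, with equality exactly when $a=0$.

**Examples from matrices.** Put
$$W_2=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad 
W_3=\begin{pmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{pmatrix},\quad 
W_4=\begin{pmatrix}0&1&1&1\\1&0&i&-i\\1&-i&0&i\\1&i&-i&0\end{pmatrix}.$$
Let $W_5$ and $W_7$ be the circulants with first rows $(0,1,\omega,\omega,1)$ and $(-1,1,1,0,1,0,0)$. All five matrices have orthogonal rows. Define
$$\mathrm{IG}(W)=\begin{pmatrix}0&W\\W^*&0\end{pmatrix},\qquad 
\mathrm{ND}(W)=\begin{pmatrix}W&I\\I&-W\end{pmatrix},\qquad 
M=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.$$
For $t\ge3$ and $x\in\mathbb T$, the *toral tessellation* $T_{2t}^{(x)}$ consists of a cycle of $t$ pairs of vertices. The block from each pair to the next is $M$, except that the last block is $xM$. Its square is $4I$, because $M^2=0$ and $MM^*+M^*M=4I$.

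**Examples from vectors.** Suppose that unit vectors $v_1,\dots,v_n\in\mathbb C^m$ satisfy $\sum v_jv_j^*=\frac nmI$ and $|v_i^*v_j|\in\{0,\alpha\}$ for $i\ne j$. Their Gram matrix satisfies $G^2=\frac nmG$, so $(G-I)/\alpha$ is a gain graph with two eigenvalues when $n>m$. The following systems have these properties after normalisation. Here $x\in\mathbb T$, $\tau=\sqrt{(5+\sqrt5)/10}$ and $\sigma=\sqrt{(5-\sqrt5)/10}$.

| Name | Vectors | $(n,k)$ |
|---|---|---|
| $K_{2,2,2}^{(\gamma)}$ | $e_1,e_2$ and $(1,\zeta)$ with $\zeta^4=1$ | $(6,4)$ |
| $U_t$, $t=2,3,4$ | $e_1,e_2,e_3$ and $(1,y,z)$ with $y,z\in\mu_3$, $yz\in\{\omega^0,\dots,\omega^{t-2}\}$ | $(3t,3t-3)$ |
| $F_6^{(x)}$ | $(0,\tau,\pm\sigma),\ (\pm x\tau,\sigma,0),\ (\pm\sigma,0,\tau)$ | $(6,5)$ |
| $F_7$ | $(\zeta,\zeta^2,\zeta^4)$ with $\zeta^7=1$ | $(7,6)$ |
| $F_9^{(x)}$ | $(1,-\zeta,0),\ (0,1,-\zeta),\ (-x\zeta,0,1)$ with $\zeta\in\mu_3$ | $(9,8)$ |

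The system $U_t$ consists of $t$ mutually unbiased bases. We write $K_n$ for $J-I$.

> **Theorem.** Let $A$ be a connected gain graph with two eigenvalues and $a\ge0$.
>
> **(I)** If $k\le4$, then $A$ is equivalent to $K_{k+1}$ or to one of the following.
> - $k=2$: $\mathrm{IG}(W_2)$.
> - $k=3$: $W_4$, $\mathrm{IG}(W_3)$, $\mathrm{ND}(\mathrm{IG}(W_2))$.
> - $k=4$: $K_{2,2,2}^{(\gamma)}$, $\mathrm{ND}(W_4)$, $\mathrm{IG}(W_5)$, $\mathrm{ND}(\mathrm{IG}(W_3))$, $\mathrm{IG}(W_7)$, $\mathrm{ND}(\mathrm{ND}(\mathrm{IG}(W_2)))$, $T_{2t}^{(x)}$ with $t\ge3$.
>
> **(II)** If $m\le3$, then $A$ is equivalent to one of the following.
> - $m=1$: $K_n$.
> - $m=2$: $\mathrm{IG}(W_2)$, $W_4$, $K_{2,2,2}^{(\gamma)}$.
> - $m=3$: $U_2$, $U_3$, $U_4$, $T_6^{(x)}$, $F_6^{(x)}$, $F_7$, $F_9^{(x)}$.

This is the classification in Tables 3 and 4 of [WvD] (May 2021 version), with three necessary corrections.

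1. Table 3 lists only $F_9^{(1)}$. The whole family, which appears in [Sz], is needed. Indeed $F_9^{(x)}$ has a triangle of gain $-x$, so the family contains infinitely many classes.
2. Table 4 omits $K_2$ and $T_6^{(x)}$, although the latter occurs in the proof there.
3. The tables mark certain graphs as determined by their spectrum. Knowing the spectrum amounts to knowing $(n,m,k)$, so this property can be read off the theorem. It holds for all entries without a parameter $x$, except the five with $k=4$ and $n\ge8$, which are cospectral with $T_n^{(x)}$. It also fails for $F_9^{(1)}$.

### Previous proofs

For (I), Wissing and van Dam treat $k\le3$, and $k=4$ with triangles, by case analysis. For the triangle-free case with $k=4$ they omit the proof and refer to the classification of unit weighing matrices of weight 4 by Best, Kharaghani and Ramp [BKR]. That classification comes from a depth-first search. The arXiv version of [BKR] prints one case and omits "the lengthy details". The real case goes back to McKee and Smyth [MS], and the Gaussian and Eisenstein cases to Greaves [G].

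For (II), they import Szöllősi's classification of equiangular tight frames in $\mathbb C^3$ [Sz]. It uses Gröbner bases for each of $n=6,7,8,9$, and the case $n=9$ took about five hours and 30 GB of memory. Hughston and Salamon [HS] gave a long geometric treatment of $n=9$, also with computer algebra. For $n=6$ see also Et-Taoui [E]. In 2026, Fickus, Jasper and Mixon [FJM] excluded $n=8$ without a computer, as a case of a theorem valid in every dimension.

### What is new

The proof below uses none of these results, and no lemma of [WvD] is assumed.

- In (I), a single quadrangle of gain 1 forces the whole infinite family. The remaining triangle-free graphs are read off from systems of pairs and triples on at most four points. Applied to $\mathrm{IG}(W)$, this also classifies the unit weighing matrices $W$ of weight at most 4.
- In (II), one matrix identity settles $n=7$ and $n=8$. For $n=9$, Newton's identities and the fact that $3\nmid8$ replace the computation. I know of no earlier computer-free proof for $n=7$ or $n=9$.

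Some ideas are borrowed, and are reproved here. The passage to vectors and the two irrationality arguments in §3.1 and §4 are in [WvD]. The bound $n\le m^2$ is Gerzon's. The closure under entrywise squaring in §5.3 is due to Appleby, Bengtsson, Flammia and Goyeneche [ABFG]. The mutually unbiased bases of $\mathbb C^3$ are known [BWB], as are the underlying graphs in Case C of §3.3 [Br].

## 2. Tools

For distinct vertices $u,v$ we have
$$\sum_{w}A_{uw}A_{wv}=aA_{uv}.\tag{1}$$
There is one unimodular term for each common neighbour $w$. The ratio of the terms for $w$ and $w'$ is the gain of the quadrangle $uwvw'$. We call $\{u,v\}$ and $\{w,w'\}$ its *diagonals*. Quadrangles need not be induced.

**Lemma 1.** Let $z_1,\dots,z_r\in\mathbb T$ have sum zero, so that $r\neq1$.

(a) If $r=2$ or $4$, they split into antipodal pairs. If $r=3$, they form a coset of $\mu_3$.

(b) If $r=9$ and also $\sum z_j^2=\sum z_j^4=0$, they split into three cosets of $\mu_3$.

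*Proof.* The elementary symmetric functions $s_j$ of unimodular numbers satisfy $s_{r-j}=s_r\overline{s_j}$. In (a) this gives $s_1=s_{r-1}=0$, so $\prod(X-z_j)$ is a polynomial in $X^2$ or in $X^3$, respectively.

In (b), let $p_j$ be the power sums. Newton's identities
$$2s_2=s_1p_1-p_2,\qquad 4s_4=s_3p_1-s_2p_2+s_1p_3-p_4$$
give $s_1=s_2=s_4=0$. Hence $s_8=s_7=s_5=0$, and $\prod(X-z_j)$ is a polynomial in $X^3$. ∎

**Lemma 2.** If $a=0$, $k=4$ and two vertices have four common neighbours, then $A\sim T_{2t}^{(x)}$ for some $t\ge3$ and $x\in\mathbb T$.

*Proof.* We first show that some quadrangle has gain 1. Suppose not. After switching, the two given rows are $(1,1,1,1)$ and $\rho=(1,-1,c,-c)$ on their common support, with $c\ne\pm1$. Take a third row that meets this support. Its restriction to the support is orthogonal to both. We apply Lemma 1.

- If it has two nonzero entries, the corresponding entries of $\rho$ are equal, which is false.
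- If it has three, the corresponding entries of $\rho$ have ratios in $\mu_3$. But two of them are antipodal.
- If it has four, scale the first to 1. The entries are distinct and the second is not $-1$, since no quadrangle has gain 1. By symmetry the restriction is $(1,y,-1,-y)$. Its inner product with $\rho$ is $(1-c)(1-\bar y)\ne0$.

So there is a quadrangle of gain 1. Let $V_0,V_1$ be its diagonals, and switch so that the block $A[V_0,V_1]$ is $M$.

Suppose we have disjoint pairs $V_0,\dots,V_j$ with $A[V_{i-1},V_i]=M$ for $1\le i\le j$. The two rows of $V_j$ agree on $V_{j-1}$. Since they are orthogonal, their remaining nonzero entries lie in the same pair of columns $V_{j+1}$ and are opposite there. If both vertices of $V_{j+1}$ are new, switch them so that $A[V_j,V_{j+1}]=M$, and continue.

Otherwise $j\ge2$ and $V_{j+1}$ meets $V_0$, because all edges at $V_1,\dots,V_{j-1}$ are accounted for. The rows of $V_0$ are opposite on $V_1$, so they agree elsewhere. Hence $V_{j+1}=V_0$, and $A[V_j,V_0]$ has opposite rows and equal columns. It therefore equals $xM$ for some $x\in\mathbb T$. By connectedness there are no further vertices. ∎

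**Lemma 3.** If $a=0$ and a principal submatrix $W$ satisfies $W^2=(k-1)I$, then $A\sim\mathrm{ND}(W)$.

*Proof.* Write $A=\begin{pmatrix}W&C\\C^*&D\end{pmatrix}$. Then $CC^*=I$, so $C=(I\ \ 0)$ after switching and relabelling. Now $WC+CD=0$ shows that the first block row of $D$ is $(-W\ \ 0)$. Connectedness finishes the proof. ∎

### Vectors

Let $-1/\alpha$ be the negative eigenvalue of $A$. Then $G=I+\alpha A$ has eigenvalues $0$ and $n/m$, and rank $m$. So $G_{ij}=v_i^*v_j$ for unit vectors $v_j\in\mathbb C^m$. With $P_j=v_jv_j^*$ we have
$$\sum_jP_j=\frac nmI,\qquad 1+k\alpha^2=\frac nm.\tag{2}$$
Unitary maps, complex conjugation and rephasing of the $v_j$ preserve the class of $A$.

If two of the vectors are parallel, then $\alpha=1$. By connectedness all of them are then parallel, so $m=1$ and $A\sim K_n$. This settles $m=1$, and shows that for $m\ge2$ the lines are distinct and $\alpha<1$.

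Under the trace inner product, the $P_j$ have Gram matrix $I+\alpha^2B$, where $B$ is the ordinary adjacency matrix. Therefore
$$n\le m^2\quad\text{whenever }I+\alpha^2B\text{ is nonsingular.}\tag{3}$$
This applies to complete graphs with $m\ge2$.

**Lemma 4.** If $m=2$, then $A$ is equivalent to $W_4$, $\mathrm{IG}(W_2)$ or $K_{2,2,2}^{(\gamma)}$.

*Proof.* The matrices $b_j=\sqrt2(P_j-\frac12I)$ are unit vectors in the three-dimensional Euclidean space of traceless Hermitian matrices. Their inner products are $2|G_{ij}|^2-1$. Unitary maps induce all rotations of this space, and complex conjugation induces a reflection. So the moduli $|G_{ij}|$ determine $A$ up to equivalence.

If the graph is complete, then $n=4$ by (3). Otherwise each $v_j$ is orthogonal to exactly one other vector, so $k=n-2$ and $\alpha^2=\frac12$. The $b_j$ are then antipodal pairs on perpendicular axes, so $n=4$ or $6$. Thus there are at most three classes, and the three examples realise them. ∎

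## 3. Proof of (I)

We may assume $m\ge3$, so $n\ge6$. Write $N(o)$ for the set of neighbours of a vertex $o$.

### 3.1 Reduction to $a=0$

Suppose $a>0$. Then $n\ge7$, and by (1) every edge lies in a triangle. If some edge lies in exactly one, then $a=1$, and $\operatorname{tr}A=0$ reads $n=(n-2m)\sqrt{1+4k}$. This forces $k=2$, so the graph is a triangle, a contradiction. Thus every edge lies in at least two triangles.

Fix $o$. Let $w$ be at distance two from $o$, with a common neighbour $p$. Then $k=4$, and both $o$ and $w$ are adjacent to the other two neighbours of $p$. So $w$ has at least three neighbours in $N(o)$.

Each vertex of $N(o)$ has at most one neighbour outside $N(o)\cup\{o\}$. Hence $w$ is the only vertex at distance two. It has at most one edge to a vertex at distance three, and such an edge would lie in no triangle. So $n=6$, a contradiction.

Thus $a=0$. By Lemma 2 we may assume that no two vertices have four common neighbours. Then (1) and Lemma 1 give:

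> **(Q)** Two distinct vertices have 0, 2 or 3 common neighbours. A quadrangle has gain $-1$ if a diagonal has two common neighbours, and gain $\omega^{\pm1}$ if it has three. In particular, its two diagonals have equally many common neighbours.

### 3.2 Graphs with a triangle

Suppose adjacent vertices $u,v$ have three common neighbours $p,q,r$. No edge lies in exactly one triangle, so each of $p,q,r$ is adjacent to another of them. Say $q$ is adjacent to $p$ and $r$. By (Q) applied to $upvq$, the vertices $p,q$ have a third common neighbour, which must be $r$. The graph is then $K_5$, contrary to $n\ge6$.

So every edge lies in 0 or 2 triangles. If $o$ lies in a triangle, the edges inside $N(o)$ therefore form a quadrangle or a triangle.

In the first case, switch the gains at $o$ to 1. By (1), the successive entries along the quadrangle are $c,-\bar c,c,-\bar c$. Its gain is 1, contrary to (Q).

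In the second case we have a $K_4$ containing all common neighbours of each of its pairs. Its matrix $W$ satisfies $W^2=3I$, so $W\sim W_4$ by Lemma 4. Since $n>4$ we have $k=4$, and Lemma 3 gives $A\sim\mathrm{ND}(W_4)$.

### 3.3 Triangle-free graphs

Given $o$, label its neighbours $1,\dots,k$ and switch so that $A_{oi}=1$. Each vertex $w$ at distance two from $o$ has a *block* $N(w)\cap N(o)$, of size 2 or 3. By (Q), each pair in $N(o)$ lies either in exactly one block, of size 2, or in exactly two blocks, both of size 3.

**Case A: for some $o$, a block of size 3 is repeated.** The two vertices with this block, together with $o$ and the block, induce $K_{3,3}$. Their three rows are orthogonal on the block, so by Lemma 1 this subgraph is equivalent to $\mathrm{IG}(W_3)$. If $k=3$, it is the whole graph. If $k=4$, Lemma 3 gives $A\sim\mathrm{ND}(\mathrm{IG}(W_3))$.

**Case B: for some $o$, there are blocks of size 3, none repeated.** Then $k=4$ and the blocks are the four triples. By (Q), any two of the corresponding vertices have a common neighbour outside $N(o)$. Each has only one edge left, so all four are joined to one new vertex $z$. This completes the graph, and $n=10$.

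The entries on each triple are proportional to $(1,\omega,\omega^2)$ or its conjugate. By (1), the two triples through $i,j$ have conjugate ratios $A_{wi}/A_{wj}$. So the choice for one triple determines the others. Equation (1) then determines the entries at $z$ up to switching. Hence there is at most one class, and $\mathrm{IG}(W_5)$ realises it.

**Case C: all blocks have size 2, for every $o$.** Now two vertices have 0 or 2 common neighbours, and all quadrangles have gain $-1$. The vertices at distance two from $o$ correspond to the edges $ij$ of $K_k$. If $k\le2$ this gives $n\le4$, so $k\ge3$.

A vertex at distance three has 0 or 2 common neighbours with each $i$. So its neighbours at distance two form a cycle in $K_k$.

The second common neighbour of $ij$ and $il$ is at distance three. Indeed, if it were at distance two, it would be an edge of $K_k$ avoiding $i,j,l$, since there are no triangles. Thus every two-edge path of $K_k$ lies in exactly one of these cycles. Any triangle and any quadrangle of $K_4$ share such a path. This leaves three possibilities.

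- $k=3$, and there is one triangle. Then $n=8$.
- $k=4$, and the cycles are the three quadrangles. Then $n=14$.
- $k=4$, and the cycles are the four triangles. Any two of the corresponding vertices need a second common neighbour, and each has one edge left. So all four are joined to one new vertex, and $n=16$.

In each case the underlying graph is determined. Add its vertices in order of distance from $o$. The earlier neighbours of a new vertex $w$ can be listed so that consecutive ones have an earlier common neighbour. Since every quadrangle has gain $-1$, the entries joining $w$ to earlier vertices are determined up to switching $w$.

So each possibility gives at most one class. They are realised by $\mathrm{ND}(\mathrm{IG}(W_2))$, $\mathrm{IG}(W_7)$ and $\mathrm{ND}(\mathrm{ND}(\mathrm{IG}(W_2)))$. This proves (I). ∎

## 4. Proof of (II): graphs that are not complete

By §2 we may assume $m=3$, so $n\ge6$.

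**Suppose $k=n-2$.** The vectors come in orthogonal pairs. By (2), $\alpha^2=\frac{n-3}{3(n-2)}<\frac13$. The least eigenvalue of $B$ is $-2$, so (3) gives $n=6$ or $8$. If $n=6$, Lemma 2 gives $A\sim T_6^{(x)}$.

If $n=8$, let $u_1,\dots,u_4$ be unit normals to the four pairs. By (2), $\sum u_iu_i^*=\frac43I$. So $v\mapsto\frac{\sqrt3}2(u_i^*v)_i$ is an isometry onto a hyperplane of $\mathbb C^4$. The projection onto this hyperplane has constant diagonal $\frac34$. After rephasing the $u_i$, it is therefore the hyperplane of vectors with sum zero.

We have $|u_i^*v_j|^2=0$ for one $i$, and $|u_i^*v_j|^2=1-2\alpha^2$ for the other three. By Lemma 1, the image of each $v_j$ is a permutation of $(0,1,\omega,\omega^2)/\sqrt3$, up to phase. So $9\alpha^2$ is the squared modulus of an element of $\mathbb Z[\omega]$, and hence an integer. But $9\alpha^2=\frac52$, a contradiction.

**Suppose $k\le n-3$.** Take any two orthogonal vectors of the system as $e_1,e_2$. Suppose the system contains $v\perp e_1$ and $w\perp e_2$, neither on a coordinate axis. Their third coordinates have modulus $\sqrt{1-\alpha^2}$, so $\alpha=|v^*w|=1-\alpha^2$. This is impossible, because $\alpha^2$ is rational.

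So, say, all vectors of the system orthogonal to $e_1$ lie on coordinate axes. It follows that $k=n-3$ and that $e_3$ belongs to the system, up to phase. The system is therefore a disjoint union of orthonormal bases, and $\alpha^2=\frac13$.

Take the first basis to be the standard one. All other vectors can be written $(1,y,z)/\sqrt3$ with $y,z\in\mathbb T$. Rephase the coordinates so that $(1,1,1)/\sqrt3$ occurs. By Lemma 1, its basis consists of the vectors $(1,\zeta,\zeta^2)/\sqrt3$ with $\zeta\in\mu_3$. Any further vector satisfies
$$3=|1+y\bar\zeta+z\bar\zeta^2|^2=3+2\operatorname{Re}\big((y+\bar yz+\bar z)\bar\zeta\big)\qquad(\zeta\in\mu_3).$$
So $y,\bar yz,\bar z$ have sum 0. Their product is 1, and Lemma 1 gives $y,z\in\mu_3$.

The nine vectors with $y,z\in\mu_3$ fall into three bases according to the value of $yz$, and vectors in different bases are not orthogonal. Conjugation exchanges the bases with $yz=\omega$ and $yz=\omega^2$. Hence $A\sim U_2$, $U_3$ or $U_4$.

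## 5. Proof of (II): complete graphs

Here $6\le n\le9$, by (3).

### 5.1 Six vectors

We have $A^2=5I$. Call two disjoint pairs of vertices *linked* if they are the diagonals of a quadrangle of gain $-1$. By (1) and Lemma 1, every pair is linked to some pair. By (1) again, two linked pairs are both linked to the remaining pair. So every pair lies in a perfect matching of three mutually linked pairs.

*Some pair lies in two such matchings.* Otherwise these matchings form a 1-factorisation of $K_6$. This is unique up to relabelling: two factors form a hexagon, and the complementary prism has only one 1-factorisation. So we may take the matchings to be
$$\{\infty,j\},\quad\{j-1,j+1\},\quad\{j-2,j+2\}\qquad(j\in\mathbb Z_5).$$
Switch so that $A_{\infty j}=1$. Then $A_{j,j+d}=-\overline{A_{j-d,j}}$ for $d=1,2$. Since 5 is odd, $A_{j,j+d}=c_d$ does not depend on $j$. The quadrangle $1,2,4,3$ then has gain $c_1c_2\bar c_1\bar c_2=1$, although its diagonals are linked. This proves the claim.

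Let $\{1,2\}$ lie in two of the matchings. After switching and relabelling, the first two rows of $A$ are
$$(0,c,1,1,1,1),\qquad(\bar c,0,1,1,-1,-1).$$
The equation $(A^2)_{13}+(A^2)_{23}=0$ reads $c+\bar c+2A_{43}=0$, so $c=\pm1$. Switching vertex 2 and relabelling if necessary, we take $c=1$.

Since $\alpha=1/\sqrt5=\tau^2-\sigma^2=\tau\sigma$, we may take $v_1=(0,\tau,\sigma)$ and $v_2=(0,\tau,-\sigma)$. The two rows above give
$$v_j=(y_j\tau,\sigma,0)\quad(j=3,4),\qquad v_j=(y_j\sigma,0,\tau)\quad(j=5,6),$$
with $y_j\in\mathbb T$. From $|v_3^*v_4|=|v_5^*v_6|=\tau^2-\sigma^2$ we get $y_4=-y_3$ and $y_6=-y_5$. Rephasing the first coordinate makes $y_5=1$. Hence $A\sim F_6^{(x)}$.

### 5.2 Seven or eight vectors

The $P_j$ are linearly independent. Let $Q_1,\dots,Q_{9-n}$ be an orthonormal basis of the Hermitian matrices orthogonal to all of them. The $Q_s$ are traceless, by (2). For every complex $3\times3$ matrix $X$,
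$$\sum_j\operatorname{tr}(P_jX)P_j=(1-\alpha^2)\Big(X-\sum_s\operatorname{tr}(Q_sX)Q_s\Big)+\frac{n\alpha^2}3\operatorname{tr}(X)I.\tag{4}$$
Indeed, both sides are linear in $X$, and they agree on each $P_i$ and each $Q_s$.

Put $X=E_{bc}$, a matrix unit, multiply on the right by $E_{cb}$, and sum over $b,c$. Using $\sum_{b,c}\operatorname{tr}(YE_{bc})YE_{cb}=Y^2$ and $P_j^2=P_j$, we obtain
$$\sum_sQ_s^2=\frac{9-n}3I.\tag{5}$$

A nonzero traceless Hermitian $3\times3$ matrix cannot have a scalar square, since three numbers $\pm\lambda\neq0$ cannot sum to zero. **This excludes $n=8$.**

Let $n=7$. As $Q_1^2$ is not scalar, it has a simple eigenvalue, with eigenvector $e$. By (5), both $Q_1$ and $Q_2$ commute with $Q_1^2$, so $e$ is an eigenvector of both. Rotate the orthonormal pair $(Q_1,Q_2)$ so that $Q_1e=0$. In a suitable orthonormal basis starting with $e$,
$$Q_1=\tfrac1{\sqrt2}\operatorname{diag}(0,1,-1),\qquad Q_2^2=\tfrac16\operatorname{diag}(4,1,1).$$
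Since $Q_2$ is traceless, $Q_2=\pm\operatorname{diag}(2,-1,-1)/\sqrt6$. Thus every $P_j$ has constant diagonal $\frac13$. Rephase the coordinates so that $v_1=(1,1,1)/\sqrt3$.

Define unimodular functions of $j\in\{1,\dots,7\}$ by
$$x=3(P_j)_{12},\qquad y=3(P_j)_{23},\qquad z=3(P_j)_{31}.$$
They satisfy $xyz=1$, and all equal 1 at $j=1$. For $b\ne c$, equation (4) gives $\sum_j\overline{(P_j)_{bc}}\,P_j=(1-\alpha^2)E_{bc}$. So $1,x,y,z,\bar x,\bar y,\bar z$ form an orthogonal basis of $\mathbb C^7$.

The inner products of $x\bar y$ with $1,x,\bar y,z,\bar z$ are, respectively,
$$\langle x,y\rangle,\quad\langle\bar y,1\rangle,\quad\langle x,1\rangle,\quad\langle x,\bar x\rangle,\quad\langle\bar y,y\rangle.$$
All five vanish, so $x\bar y=sy+t\bar x$ for constants $s,t$. Taking squared moduli gives
$$1=|s|^2+|t|^2+s\bar t\,\bar z+\bar st\,z,$$
so $st=0$. Evaluating at $j=1$, we conclude that $x=y^2$ or $y=x^2$.

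By symmetry, in each pair from $x,y,z$ one function is the square of the other. The three functions are distinct, so squaring permutes them cyclically. Hence $\{y,z\}=\{x^2,x^4\}$ and $x^7=1$.

The vector $v_j$ is proportional to $(x,1,\bar y)$. This is proportional to $(x^2,x,x^4)$ if $y=x^4$, and to $(\bar x,\bar x^2,\bar x^4)$ if $y=x^2$. The seven lines are distinct, so $x$ runs through all seventh roots of unity. Thus $A\sim F_7$.

### 5.3 Nine vectors

Here $\alpha=\frac12$. Let $\mathcal H$ be the set of Hermitian $9\times9$ matrices $H$ with unimodular entries, diagonal entries 1, and $H^2=9I$. Such a matrix has trace 9, so its eigenvalue $-3$ has multiplicity 3. Therefore
$$H=I-A=3I-2G$$
is a bijection from the gain graphs under consideration to $\mathcal H$.

**Step 1: $\mathcal H$ is closed under entrywise squaring.** Equation (4) now reads
$$\sum_l\operatorname{tr}(P_lX)P_l=\tfrac34\big(X+\operatorname{tr}(X)I\big).$$
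Put $X=v_jv_i^*$, and multiply by $v_i^*$ on the left and $v_j$ on the right. This gives $\sum_l(G_{il}G_{lj})^2=\frac32(G_{ij})^2$. So the entrywise square $G\circ G$ satisfies $(G\circ G)^2=\frac32\,G\circ G$. Hence $H\circ H=4\,G\circ G-3I$ has square $9I$.

**Step 2: some triangle of $H$ has gain 1.** For $i\ne j$, consider the nine numbers
$$t_{ijl}=H_{il}H_{lj}H_{ji}\qquad(1\le l\le9).$$
By Step 1 applied twice, $H$ and its entrywise second and fourth powers all have orthogonal rows. Thus
$$\sum_lt_{ijl}=\sum_lt_{ijl}^2=\sum_lt_{ijl}^4=0.$$
By Lemma 1(b), the nine numbers split into three cosets of $\mu_3$.

Suppose no triangle of $H$ has gain 1. Then $t_{ijl}=1$ exactly when $l\in\{i,j\}$, so exactly two of the cosets are $\mu_3$. Consequently:

> $(*)$ As $l$ varies, $t_{ijl}^3$ takes the value 1 six times and one other value three times.

Switch so that row and column 9 of $H$ consist of ones. For $i\le8$ we then have $t_{i9l}=H_{il}$. By $(*)$,
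$$S_i=\{l:H_{il}^3\ne1\}$$
is a three-element subset of $\{1,\dots,8\}$ on which $H_{il}^3$ is constant. These sets cover $\{1,\dots,8\}$, since $l\in S_i$ implies $i\in S_l$.

If $|S_i\cap S_j|=s\in\{1,2\}$, then $H_{il}^3=H_{jl}^3$ for exactly $3+s$ or $3+2s$ indices $l$. So $t_{ijl}^3$ takes the value $H_{ji}^3$ exactly 4, 5 or 7 times, contrary to $(*)$. Hence any two of the sets $S_i$ are equal or disjoint. They partition eight points into triples, which is impossible.

**Step 3: that triangle determines the system.** After switching, its three vectors have mutual inner products $-\frac12$. So we may take them to be $(\zeta,-\zeta^2,0)/\sqrt2$ with $\zeta\in\mu_3$. Up to phase, these are the vectors $(1,-\zeta,0)/\sqrt2$.

Any other vector $(p,q,r)/\sqrt2$ of the system satisfies $|p-\bar\zeta q|=1$ for all $\zeta\in\mu_3$. This forces $pq=0$ and $|p|^2+|q|^2=1$, and hence $|r|=1$. Up to phase, the vector is
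$$(0,1,-y)/\sqrt2\qquad\text{or}\qquad(-y,0,1)/\sqrt2,\qquad y\in\mathbb T.$$
Two vectors of the same type satisfy $|1+\bar yy'|=1$, so $y'/y=\omega^{\pm1}$. There are six vectors in all, so each type occurs three times, with $y$ running through a coset of $\mu_3$. Rephasing the third coordinate makes the first coset $\mu_3$ itself. Hence $A\sim F_9^{(x)}$.

This completes the proof of (II). ∎

## References

- **[ABFG]** M. Appleby, I. Bengtsson, S. Flammia, D. Goyeneche, *Tight frames, Hadamard matrices and Zauner's conjecture*, arXiv:1903.06721.
- **[BKR]** D. Best, H. Kharaghani, H. Ramp, *On unit weighing matrices with small weight*, arXiv:1209.4581.
- **[Br]** A. E. Brouwer, *Classification of small (0,2)-graphs*, J. Combin. Theory Ser. A 113 (2006).
- **[BWB]** S. Brierley, S. Weigert, I. Bengtsson, *All mutually unbiased bases in dimensions two to five*, Quantum Inf. Comput. 10 (2010).
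- **[E]** B. Et-Taoui, *Complex conference matrices, complex Hadamard matrices and complex equiangular tight frames*, arXiv:1409.5720.
- **[FJM]** M. Fickus, J. Jasper, D. G. Mixon, *The Singer–Zauner gap for equiangular tight frames*, arXiv:2605.28738.
- **[G]** G. Greaves, *Cyclotomic matrices over the Eisenstein and Gaussian integers*, J. Algebra 372 (2012).
- **[HS]** L. P. Hughston, S. M. Salamon, *Surveying points in the complex projective plane*, Adv. Math. 286 (2016).
- **[MS]** J. McKee, C. Smyth, *Integer symmetric matrices having all their eigenvalues in the interval $[-2,2]$*, J. Algebra 317 (2007).
- **[Sz]** F. Szöllősi, *All complex equiangular tight frames in dimension 3*, arXiv:1402.6429.
- **[WvD]** P. Wissing, E. R. van Dam, *Unit gain graphs with two distinct eigenvalues and systems of lines in complex space*, arXiv:2105.09149.
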